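\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theon}{Theorem}
\renewcommand{\thetheon}{\Alph{theon}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\FF}{\mathbb{F}}

\title{On the uniqueness of the supercuspidal support modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

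\begin{document}

\begin{abstract}
Let $F$ be a non-Archimedean local field with residue field of cardinality $q$ and characteristic $p$, and let $\ell\neq p$ be a prime. M\'inguez and S\'echerre proved that an irreducible $\ell$-modular representation of $\GL_m(D)$ has a unique supercuspidal support. We extend this to all reductive groups of inner type A, including $\SL_m(D)$, and we show that no other simple group of rank at least $10$ has this property for every $\ell$. We also prove uniqueness for all classical groups when $\ell$ is odd and $q$ has odd order modulo $\ell$. For $\Sp_{2n}(F)$, with $p$ and $\ell$ odd and $n$ large, the condition on the order of $q$ is necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $F$ be a non-Archimedean local field whose residue field has $q$ elements and characteristic $p$. Let $G$ be the group of rational points of a connected reductive $F$-group, and let $R$ be an algebraically closed field of characteristic $\ell\notin\{0,p\}$. Every irreducible smooth $R$-representation of $G$ is a subquotient of a representation parabolically induced from a supercuspidal representation $\rho$ of a Levi subgroup $M$. The pair $(M,\rho)$ is called a \emph{supercuspidal support}. Vign\'eras conjectured that it is unique up to conjugacy \cite[II.2.6]{Vi1}, and proved this for $\GL_n(F)$ in \cite{Vi2}. M\'inguez and S\'echerre \cite{MS} proved it for the inner forms $\GL_m(D)$, as the main step in their classification by multisegments.

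Uniqueness has since been obtained by Cui \cite{Cui} for $\SL_n(F)$ and by Kurinczuk \cite{Ku} for unramified $\UU(2,1)$ with $p$ odd. For banal $\ell$ it follows from the work of Dat, Helm, Kurinczuk and Moss \cite{DHKM2}. The general conjecture is false: Dudas \cite{Du} found a counterexample for $\Sp_8(\FF_q)$ with $\ell\mid q^2+1$, and Dat \cite{Da2} lifted it to $\Sp_8(F)$. The introduction of \cite{HKSS} gives a recent account.

In this article we ask for which groups, and which primes, the theorem of \cite{MS} remains true. There are three obstacles. When $D$ is non-commutative, $\SL_m(D)$ has no Whittaker models, and restriction from $\GL_m(D)$ is not multiplicity free. For a general group, no theory of types is available when $p$ is small. Finally, the decomposition matrices of finite classical groups are not known in general.

We say that \emph{uniqueness holds for $(G,\ell)$} if every irreducible $R$-representation of $G$ has a single supercuspidal support up to conjugacy. Our first result is the following (see \S\ref{proofAC}).

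\begin{theon}\label{A}
If all simple factors of $G$ are of inner type $\mathrm A$, then uniqueness holds for $(G,\ell)$ for every $\ell\neq p$.
\end{theon}

This applies to $\SL_m(D)$, and there is no restriction on $p$ or on the characteristic of $F$. Outside small rank, the class of groups cannot be enlarged (see \S\ref{proofBD}).

\begin{theon}\label{B}
If $G$ has a simple factor of rank at least $10$ which is not of inner type $\mathrm A$, then uniqueness fails for $(G,\ell)$ for some $\ell\neq p$. Thus, for a simple group of rank at least $10$, uniqueness holds for every $\ell\neq p$ if and only if the group is of inner type $\mathrm A$.
\end{theon}

For the other groups one has to restrict $\ell$. Let $e$ be the order of $q$ modulo $\ell$.

\begin{theon}\label{C}
Uniqueness holds for $(G,\ell)$ in each of the following cases:
\begin{enumerate}
\item $\ell$ and $e$ are odd, and $G$ has no exceptional simple factor;
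\item $e=1$, and $\ell$ does not divide the order of the absolute Weyl group of $G$.
\end{enumerate}
\end{theon}

Unlike banality, the first condition does not depend on the rank of $G$. For symplectic groups it is sharp.

\begin{theon}\label{D}
Suppose that $\ell$ is odd and $n\geq\max(e,3)$. If $e=2$, suppose also that $p$ is odd. Then uniqueness holds for $(\Sp_{2n}(F),\ell)$ if and only if $e$ is odd.
\end{theon}

The example of Dudas and Dat is the case $n=e=4$. For $e=2$ we get a smaller example of a different kind: a representation of $\Sp_6(F)$ with two non-conjugate supercuspidal supports on the same Levi subgroup.

We do not determine all pairs $(G,\ell)$. In particular, Theorem \ref{B} leaves out groups of small rank. For $\Sp_{2n}(F)$ we do not treat $\ell=2$, the case $p=e=2$, or the range $e/2\leq n<\max(e,3)$ with $e$ even. (If $n<e/2$, then $\ell$ is banal.)

The positive results rest on a criterion for cuspidal representations to be projective modulo the centre (Theorem \ref{proj}), whose proof uses no types. It is in the spirit of the Smith theory of Treumann and Venkatesh \cite{TV}; for related results on finite groups, see \cite{GHM,GH}. We then restrict from general linear groups, as Cui does, but we replace Whittaker models by a multiplicity one property from \cite{MS}. The negative results use the inequalities which non-unipotent characters impose on decomposition numbers. This tool is standard (see \cite{DuM}), and we apply it to the degree of the part of a character lying in one Harish-Chandra series. The passage from finite to $p$-adic groups follows Dat \cite{Da2}.

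Section \ref{S1} collects known facts. Section \ref{S2} proves the projectivity criterion, and Section \ref{S3} proves Theorems \ref{A} and \ref{C}. Section \ref{S4} constructs counterexamples for finite classical groups. Section \ref{S5} lifts them and proves Theorems \ref{B} and \ref{D}.

\section*{Notation and conventions}

\noindent\textbf{1.} Representations are smooth and have coefficients in $R$. We write $\pi\leq V$ if $\pi$ is an irreducible subquotient of $V$. Compact induction is denoted by $\ind$.

\smallskip\noindent\textbf{2.} Algebraic groups are written in boldface and their groups of rational points in italics. The adjoint group $\mathbf G_\ad$ is a product of Weil restrictions of absolutely simple groups $\mathbf G_i$ over finite extensions $F_i$ of $F$. These are the \emph{simple factors} of $G$, and the \emph{rank} of $\mathbf G_i$ is its $F_i$-rank. A factor is of \emph{inner type} A if it is some $\mathrm{PGL}_m(D)$. It is \emph{exceptional} if it is of type $G_2$, $F_4$, $E_n$ or trialitarian $D_4$.

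\smallskip\noindent\textbf{3.} We fix a square root of $q$ in $R$. For a parabolic subgroup $P=MU$, we write $i_P$ and $r_P$ for normalized parabolic induction and restriction. A representation is \emph{cuspidal} if it is killed by $r_P$ for all $P\neq G$. An irreducible representation $\pi$ is \emph{supercuspidal} if there is no $P\neq G$ and no irreducible $\tau$ with $\pi\leq i_P\tau$.

\section{Preliminaries}\label{S1}

\subsection{Reduction to cuspidal representations}

\begin{lemm}\label{red}
If every cuspidal irreducible representation of every Levi subgroup of $G$ has a unique supercuspidal support, then uniqueness holds for $(G,\ell)$.
\end{lemm}

\begin{proof}
Embed an irreducible $\pi$ in $i_Q\tau$, with $\tau$ a cuspidal irreducible representation of a Levi subgroup $L$. If $\pi\leq i_P\rho$ with $(M,\rho)$ supercuspidal, then $\tau\leq r_Qi_P\rho$. By the geometric lemma, some $G$-conjugate of $(M,\rho)$ is a supercuspidal support of $\tau$ in $L$.
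\end{proof}

\subsection{Inner forms of $\GL_n$}

\begin{theo}[M\'inguez--S\'echerre]\label{GL}
Let $G$ be a product of groups $\GL_m(D)$ over finite extensions of $F$. Let $\rho$ be a supercuspidal representation of the Levi factor $M$ of a parabolic subgroup $P$.
\begin{enumerate}
\item Uniqueness holds for $(G,\ell)$.
\item Counted with multiplicity, $i_P\rho$ has at most one cuspidal irreducible subquotient.
\item The representation $i_P(\rho\chi)$ is irreducible for $\chi$ in a non-empty Zariski open set of unramified characters of $M$.
\end{enumerate}
\end{theo}

These are Th\'eor\`eme 8.16, Proposition 8.4 and a special case of Th\'eor\`eme 7.24 of \cite{MS}. For (2), recall that cuspidal representations are residually non-degenerate.

\subsection{Restriction to a subgroup}\label{res}

Let $\mathbf H\subseteq\mathbf G$ be a connected reductive subgroup containing the derived group, so that $G/H$ is abelian. Intersection with $H$ identifies the parabolic and Levi subgroups of $G$ with those of $H$. We have $G=MH$ for every Levi subgroup $M$, and $i_P$, $r_P$ commute with restriction to $H$.

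The restriction to $H$ of an irreducible representation of $G$ is semisimple of finite length, and its components are conjugate under $G$. Every irreducible representation of $H$ is such a component. See \cite{He} and \cite[\S3]{HV2}.

\begin{lemm}\label{twist}
Let $G'$ be an open subgroup of finite index in $G$ containing $H$. Let $\pi_1,\pi_2$ be irreducible components of the restrictions to $G'$ of irreducible representations of $G$. If $\pi_1|_H$ and $\pi_2|_H$ have a common component, then $\pi_2\simeq\pi_1\chi$ for a character $\chi$ of $G'/H$.
\end{lemm}

\begin{proof}
The abelian group $G'/H$ acts on the non-zero finite-dimensional space $\Hom_H(\pi_1,\pi_2)$, so it has an eigenvector there.
\end{proof}

\section{Cuspidal representations and elementary abelian $\ell$-subgroups}\label{S2}

In this section $G$ is arbitrary, and $Z$ is its centre. We view $G/Z$ as a subgroup of $\mathbf G_\ad(F)$.

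\subsection{A projectivity criterion}

\begin{defi}
A finite subgroup $E$ of $\mathbf G_\ad(F)$ is \emph{hyperbolic} if it normalizes a proper parabolic subgroup $P=MU$ of $G$ and fixes no non-trivial element of $U$. The prime $\ell$ is \emph{hyperbolic for $G$} if every non-trivial elementary abelian $\ell$-subgroup of $\mathbf G_\ad(F)$ is hyperbolic.
\end{defi}

If $\ell$ is hyperbolic for each simple factor of $G$, then it is hyperbolic for $G$: use a factor to which $E$ projects non-trivially.

\begin{theo}\label{proj}
Suppose that $\ell$ is hyperbolic for $G$. Let $\pi$ be a cuspidal irreducible representation of $G$ with central character $\omega$. Then $\pi$ is projective among representations with central character $\omega$. In particular, $\pi$ is supercuspidal.
\end{theo}

\begin{proof}
Let $E$ be a finite $\ell$-subgroup of $G/Z$. Since $R^\times$ is uniquely $\ell$-divisible, $\omega$ extends uniquely to a character of the preimage of $E$ in $G$. Twisting by the inverse of this character makes $\pi$ an $R[E]$-module, compatibly with passing to subgroups of $E$.

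\begin{lemm}\label{Eproj}
If $E$ is elementary abelian, then $\pi$ is a projective $R[E]$-module.
\end{lemm}

\begin{proof}
We use induction on $|E|$. Suppose that $E\neq1$, and choose $P=MU$ as in the definition. The group $U$ is an increasing union of $E$-stable compact open subgroups $U_0$, which are pro-$p$ groups. As $r_P\pi=0$, the space $\pi$ is the increasing union of the subspaces
\[
\pi(U_0)=\bigoplus_{\eta\neq1}\pi[\eta],
\]
where $\eta$ runs over the non-trivial irreducible representations of $U_0$ and $\pi[\eta]$ is the isotypic component.

No such $\eta$ is fixed by $E$. Otherwise $E$ would act on the non-trivial finite $p$-group $Q=U_0/\ker\eta$. It would fix the central character of $\eta$, which is faithful, so it would fix the centre of $Q$ pointwise. But fixed points lift under a coprime action, so $Q^E=1$.

Hence $\pi(U_0)$ is a direct sum of modules $\Ind_{E_\eta}^E\pi[\eta]$, with $E_\eta$ a proper subgroup of $E$. Each $\pi[\eta]$ is a direct summand of $\pi|_{E_\eta}$, so it is projective by induction. Thus $\pi$ is an increasing union of projective $R[E]$-modules. It is therefore flat, and projective because $R[E]$ is Artinian.
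\end{proof}

For a facet $\ff$ of the reduced building of $G$, let $G_\ff$ be its stabilizer. Let $U_\ff$ be the Schneider--Stuhler subgroup of a fixed level, large enough that $\pi^{U_x}\neq0$ for some vertex $x$. It is an open normal pro-$p$ subgroup of $G_\ff$. Write $e_\ff$ for the projection of $\pi$ onto $\pi^{U_\ff}$.

\begin{lemm}\label{summand}
The representation $\pi$ is a direct summand of $\bigoplus\ind_{G_\ff}^G\pi^{U_\ff}$, where $\ff$ runs over representatives of the $G$-orbits of facets.
\end{lemm}

\begin{proof}
Let $v\in\pi$. The function $g\mapsto e_\ff gv$ has compact support modulo $Z$ by \cite[II.2.7]{Vi1}. Hence $e_\ff v=0$ for all but finitely many facets. By Meyer and Solleveld \cite[Theorem 2.12]{MeS}, for a finite convex subcomplex $\Sigma$ the operator $\sum_{\ff\subseteq\Sigma}(-1)^{\dim\ff}e_\ff$ is a projection onto the sum of the $\pi^{U_x}$ over the vertices $x$ of $\Sigma$. Taking $\Sigma$ large gives
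\[
v=\sum_\ff(-1)^{\dim\ff}e_\ff v.
\]
So the $G$-map $v\mapsto(e_\ff v)_\ff$, from $\pi$ to the direct sum of the $\pi^{U_\ff}$ over all facets, has the $G$-equivariant retraction $(v_\ff)\mapsto\sum(-1)^{\dim\ff}v_\ff$.
\end{proof}

It remains to show that $\pi^{U_\ff}$ is projective among representations of $G_\ff$ on which $Z$ acts by $\omega$. Since $U_\ff$ is pro-$p$, this means that it is projective over a twisted group algebra of the finite group $G_\ff/ZU_\ff$. This can be tested on a Sylow $\ell$-subgroup, where the twist is trivial. By Chouinard's theorem \cite{Ch}, it can then be tested on elementary abelian $\ell$-subgroups. By the Schur--Zassenhaus theorem, such a subgroup lifts to a subgroup $E$ of $G_\ff/Z$. As $\pi^{U_\ff}$ is a direct summand of $\pi|_E$, Lemma \ref{Eproj} applies.

Finally, if $\pi\leq i_P\tau$ with $\tau$ irreducible, projectivity gives an embedding of $\pi$ in $i_P\tau$. Then $r_P\pi\neq0$, so $P=G$.
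\end{proof}

\subsection{Hyperbolic primes}

\begin{prop}\label{hyp}
Let $\mathbf G$ be absolutely simple and adjoint. Then $\ell$ is hyperbolic for $G$ in each of the following cases:
\begin{enumerate}
\item $\ell$ and $e$ are odd, and $\mathbf G$ is neither exceptional nor of inner type $\mathrm A$;
\item $e=1$, and $\ell$ does not divide the order of the absolute Weyl group $W$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E\subseteq G$ be a non-trivial elementary abelian $\ell$-subgroup. It suffices to find a non-trivial $F$-cocharacter $\lambda$ which commutes with $E$ and fixes $(\Lie\mathbf G)^E$. Indeed, the unipotent radical of the parabolic subgroup defined by $\lambda$ has an $E$-stable filtration whose quotients are the positive weight spaces of $\lambda$, and $E$ has no non-zero fixed vector in these.

(1) Here $\mathbf G$ is the adjoint group of a unitary, symplectic or special orthogonal group $\mathbf G'$ acting on an $F$-vector space $V$. The group $\mathbf G'$ is the identity component of the stabilizer of some bilinear or quadratic forms and of the action on $V$ of $F$, a quadratic extension or a quaternion algebra. Its centre is trivial, $\mu_2$ or $\UU_1$. So the cokernel of $G'\to G$ is killed by $2$, and the kernel has pro-order prime to $\ell$, because $\ell\nmid2p(q+1)$. Hence $E$ lifts to a subgroup of $G'$.

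The Galois group acts on the characters of $E$ through the powers of $\chi\mapsto\chi^q$. As $e$ and $\ell$ are odd, no $\chi\neq1$ is conjugate to $\chi^{-1}$. So there is a Galois-invariant function $w$ on these characters such that $w(1)=0$ and $w(\chi^{-1})=-w(\chi)\in\{\pm1\}$ for $\chi\neq1$. Let $\lambda(t)$ act by $t^{w(\chi)}$ on the $\chi$-eigenspace of $E$ in $V$, over a separable closure. Then $\lambda$ is non-trivial and defined over $F$. It fixes every $E$-invariant endomorphism, bilinear form and quadratic form. So it is a cocharacter of $\mathbf G'$, non-central because the centre is anisotropic, and its image in $\mathbf G$ has the required properties on the unipotent radical.

(2) Over a separable closure, $E$ normalizes a maximal torus \cite[II.5.16]{SpS}, and it lies in this torus because $\ell\nmid|W|$. So $E$ is central in its connected centralizer $\mathbf C$. Let $\mathbf T$ be a maximal $F$-torus of $\mathbf C$, with cocharacter lattice $X$. Let $\Delta\subseteq\operatorname{Aut}(X)$ be generated by the Galois group and the Weyl group of $\mathbf C$. It consists of automorphisms of the root system of $\mathbf G$. Every prime dividing the order of such an automorphism divides $|W|$, so $\ell\nmid|\Delta|$.

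Since $F$ contains the $\ell$-th roots of unity, $E$ embeds in $(X/\ell X)^\Delta=X^\Delta/\ell X^\Delta$. Any non-zero $\lambda\in X^\Delta$ is rational and central in $\mathbf C$, and $\Lie\mathbf C=(\Lie\mathbf G)^E$.
\end{proof}

\section{Uniqueness of the supercuspidal support}\label{S3}

The aim of this section is the following result.

\begin{theo}\label{main}
Suppose that each simple factor of each Levi subgroup of $G$ is of inner type $\mathrm A$ or has $\ell$ as a hyperbolic prime. Then uniqueness holds for $(G,\ell)$.
\end{theo}

\subsection{Descent}

\begin{prop}\label{descent}
Let $G=G_1\times G_0$, where $G_1$ is as in Theorem \ref{GL} and $\ell$ is hyperbolic for $G_0$. Let $H\subseteq G$ be as in \S\ref{res}. Then every cuspidal irreducible representation $\tau$ of $H$ has a unique supercuspidal support.
\end{prop}

\begin{proof}
By Theorems \ref{GL} and \ref{proj}, a cuspidal irreducible representation of $G$ has a unique supercuspidal support $(M,\rho)$. Moreover $M$ contains $G_0$, and assertions (2) and (3) of Theorem \ref{GL} hold for $(M,\rho)$.

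Put $A=G/H$. It acts by conjugation on the classes of representations of $H$, and of $M\cap H$ for any Levi subgroup $M$ of $G$, compatibly with parabolic induction. Let $\pi$ be an irreducible representation of $G$ containing $\tau$. It is cuspidal.

For $j=1,2$, let $\sigma_j$ be a supercuspidal representation of $M_j\cap H$ with $\tau\leq i_{P_j}\sigma_j$. Choose an irreducible representation $\rho_j$ of $M_j$ containing $\sigma_j$. It is supercuspidal, because restriction commutes with induction. Some irreducible subquotient of $i_{P_j}\rho_j$ contains $\tau$, and by Lemma \ref{twist} we can twist $\rho_j$ so that this subquotient is $\pi$. Then $(M_1,\rho_1)$ and $(M_2,\rho_2)$ are conjugate under $G=M_1H$. After conjugating by $H$, we may assume that they are the same pair $(M,\rho)$. Then $\sigma_1=\sigma$ and $\sigma_2=\sigma^a$ for some $a\in A$. We must show that $\sigma$ and $\sigma^a$ are conjugate under $N_H(M)$.

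Let $S\subseteq A$ be the stabilizer of $\sigma$, an open subgroup of finite index. Let $G_S$ and $M_S$ be its preimages in $G$ and $M$. The $\sigma$-isotypic component $\rho_S$ of $\rho$ is an irreducible representation of $M_S$ which induces $\rho$. For each parabolic subgroup $P$ with Levi factor $M$ we thus have a representation $i_P\rho_S$ of $G_S$, of finite length, and
\begin{equation}\label{indS}
i_P\rho\simeq\Ind_{G_S}^G i_P\rho_S .
\end{equation}

\begin{lemm}\label{indep}
The semisimplification of $i_P\rho_S$ does not depend on $P$.
\end{lemm}

\begin{proof}
We adapt the proof of \cite[Proposition 2.2]{MS}. Let $P,Q$ have Levi factor $M$. For $\chi$ in a non-empty Zariski open set of unramified characters of $M$, two conditions hold. First, $i_P(\rho\chi)$ and $i_Q(\rho\chi)$ are irreducible. Second, for $w\neq1$ in $N_G(M)/M$, the central characters of $\rho\chi$ and $(\rho\chi)^w$ differ on the intersection of $M_S$ with the centre of $M$.

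By \eqref{indS} and the first condition, $i_P(\rho_S\chi)$ and $i_Q(\rho_S\chi)$ are irreducible. By the geometric lemma and the second, $\rho_S\chi$ is a direct summand of $r_Qi_P(\rho_S\chi)$. Hence $i_P(\rho_S\chi)\simeq i_Q(\rho_S\chi)$.

For a compact open pro-$p$ subgroup $K$ of $G_S$, the characteristic polynomial of a Hecke operator on $i_P(\rho_S\chi)^K$ is a regular function of $\chi$. The polynomials for $P$ and $Q$ therefore agree at $\chi=1$. We conclude by the Brauer--Nesbitt theorem.
\end{proof}

An irreducible representation of $G_S$ is cuspidal if and only if the subquotients of its induction to $G$ are. Now $\pi$ is the only cuspidal subquotient of $i_{P_1}\rho$, and it has multiplicity one. By \eqref{indS} and Lemma \ref{indep}, $i_P\rho_S$ has exactly one cuspidal subquotient $\pi_S$, independent of $P$, and
\[
\Ind_{G_S}^G\pi_S\simeq\pi .
\]

The restriction of $i_{P_1}\rho_S$ to $H$ is a multiple of $i_{P_1}\sigma$, so $\pi_S$ contains $\tau$. In the same way, using $P_2$, the conjugate $\pi_S^a$ contains $\tau$. By Lemma \ref{twist}, we have $\pi_S^a\simeq\pi_S\chi$ for a character $\chi$ of $S$, which we extend to $A$. Inducing to $G$ gives $\pi\simeq\pi\chi$.

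By uniqueness for $\pi$, there is $n\in N_H(M)$ with $\rho\chi\simeq\rho^n$. Restricting to $M_S$, we find $b\in A$ such that
\begin{equation}\label{key}
\rho_S\chi\simeq(\rho_S^b)^n .
\end{equation}
Induce both sides to $G_S$ and take the cuspidal subquotient. As $n\in H$, Lemma \ref{indep} gives $\pi_S\chi\simeq\pi_S^b$. Therefore $\pi_S^a\simeq\pi_S^b$. Since $\pi_S$ induces an irreducible representation, Mackey's formula forces $aS=bS$. Restricting \eqref{key} to $M\cap H$ now gives $\sigma\simeq(\sigma^a)^n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{red}, it suffices to treat cuspidal representations of a Levi subgroup $L$. Write $\mathbf L_\ad=\mathbf A\times\mathbf B$, where $\mathbf A$ collects the factors of inner type A. Let $\mathbf G_1$ be the corresponding product of Weil restrictions of groups $\GL_m(D)$, and let $\mathbf S$ be its derived group, which is simply connected.

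The fibre product $\mathbf H=\mathbf L\times_{\mathbf A}\mathbf G_1$ is a central extension of $\mathbf L$ by an induced torus. So it is connected reductive, and $H\to L$ is surjective by Hilbert's Theorem 90. Inflation from $L$ to $H$ commutes with parabolic induction and preserves supercuspidality. It thus suffices to treat $H$.

The map $\mathbf S\to\mathbf A$ lifts to $\mathbf L$, so $\mathbf S$ embeds as a normal subgroup of $\mathbf H$. The quotient $\mathbf G_0=\mathbf H/\mathbf S$ has adjoint group $\mathbf B$, so $\ell$ is hyperbolic for $G_0$. The map $\mathbf H\to\mathbf G_1\times\mathbf G_0$ has trivial kernel, and its image contains the derived group. Proposition \ref{descent} applies. \qed

\subsection{Proof of Theorems \ref{A} and \ref{C}}\label{proofAC}

Each hypothesis of these theorems passes to Levi subgroups and to simple factors; note that the residue cardinality of $F_i$ is a power of $q$. Both theorems therefore follow from Theorem \ref{main} and Proposition \ref{hyp}. \qed

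\section{Modular representations of finite classical groups}\label{S4}

In this section $q$ is any prime power, and $\Gamma$ is the group of rational points of a connected reductive group over a finite field. Characters are ordinary characters, and $\chi^\circ$ is the reduction of $\chi$ modulo $\ell$. We write $R_C^\Gamma$ for Lusztig induction and $\varepsilon_\Gamma$ for $-1$ raised to the split rank. We refer to \cite{Ca,DiM,GM} for the character theory. A simple module with cuspidal projective cover is supercuspidal.

\subsection{A positivity argument}

Let $C$ be a twisted Levi subgroup of $\Gamma$, and let $\chi$ be an irreducible character of $C$ in the Lusztig series of an $\ell'$-element $t$. Suppose that there is an $\ell$-element $s$, central in the dual group $C^*$, such that the centralizer of $st$ in $\Gamma^*$ lies in $C^*$. Let $\hat s$ be the corresponding linear character of $C$.

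Then $\varepsilon_\Gamma\varepsilon_CR_C^\Gamma(\hat s\chi)$ is an irreducible character \cite[13.25]{DiM}. By the character formula it agrees on $\ell$-regular elements with
\[
\Xi=\varepsilon_\Gamma\varepsilon_CR_C^\Gamma(\chi).
\]

\begin{lemm}\label{pos}
Write $\Xi=\Xi_1+\Xi_2$ with $\Xi_1,\Xi_2$ virtual characters. If $\Xi_2(1)<0$, then some constituent of $\Xi_1$ and some constituent of $\Xi_2$ have a common composition factor modulo $\ell$.
\end{lemm}

\begin{proof}
Some simple module has negative coefficient in $\Xi_2^\circ$. Its coefficient in $\Xi^\circ$ is non-negative, so it occurs in $\Xi_1^\circ$.
\end{proof}

\subsection{Unipotent series}

\begin{prop}\label{unip}
Suppose that the adjoint group of $\Gamma$ is, up to Weil restriction, a simple group over $\FF_q$ listed in the table, and that $q$ has order $2d$ modulo $\ell$. Let $L$ be a Harish-Chandra Levi subgroup of the indicated type, and let $\theta$ be its cuspidal unipotent character.
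\[
\begin{array}{c|ccccc}
\Gamma & B_{2d},\,C_{2d} & D_{2d} & {}^2D_{2d+1} & {}^2A_{2d} & {}^2A_{2d-1}\\ \hline
d & \geq2 & \geq3 & \geq5 & \geq3,\ \text{odd} & \geq5,\ \text{odd}\\
L & B_2 & D_4 & {}^2D_9 & {}^2A_2 & {}^2A_5
\end{array}
\]
\begin{enumerate}
\item The module $\theta^\circ$ is irreducible and supercuspidal.
\item The modules $R_L^\Gamma\theta^\circ$ and $\Ind_B^\Gamma1$, where $B$ is a Borel subgroup, have a common composition factor.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to check (1) on the simply connected cover of the derived group of $L$, whose centre has order prime to $\ell$. If $d$ is larger than its minimal value in the table, then $\theta$ has defect zero, and we are done.

If $d$ is minimal, the block of $\theta$ has cyclic defect. By Fong and Srinivasan \cite{FS}, its Brauer tree is a line on which the exceptional vertex separates two Harish-Chandra series. So $\theta$, which is alone in its series, is a leaf joined to the exceptional vertex. The exceptional characters are Lusztig induced from cuspidal characters of a twisted Levi subgroup with anisotropic centre, so they are cuspidal. Hence $\theta^\circ$ is irreducible and has cuspidal projective cover.

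Assertion (2) is preserved by pulling back from the adjoint group, so we assume that $\Gamma$ is adjoint. Let $C$ be the twisted Levi subgroup which, up to isogeny, is the product of a torus of order $q^d+1$ and a classical group of the same family as $\Gamma$. Let $s$ be an element of order $\ell$ in the dual of this torus. Its eigenvalues other than $1$ on the natural module are simple, so its centralizer is $C^*$.

Lemma \ref{pos} thus applies to any unipotent character $\chi$ of $C$. We will choose $\chi$ so that $\Xi=\Xi_1+\Xi_2$, with $\Xi_1$ in the principal series, $\Xi_2$ in the series of $\theta$, and $\Xi_2(1)<0$. This proves (2).

\subsubsection{Types $B$, $C$, $D$, ${}^2D$}

Unipotent characters are labelled by symbols, and the defect of the symbol determines the Harish-Chandra series. If $\chi$ has a non-degenerate symbol, Asai's formula \cite[Theorem 4.6.9]{GM} reads
\[
\Xi=\sum(-1)^{d+m}\chi_\Lambda .
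\]
Here $\Lambda$ runs over the symbols obtained by adding a $d$-cohook. This means that, after a sufficiently large shift of the symbol, an entry $x$ is moved to the other row as $x+d$. The integer $m$ is the number of entries $<x$ in the row it leaves, plus the number of entries $<x+d$ in the row it enters. A degenerate $\Lambda$ contributes both of its characters.

Let $\chi$ have symbol $(X,Y)$, where
\[
X=\{1,\dots,k\},\qquad Y=\{0,\dots,d\},
\]
and $k=d$, $d-1$, $d-3$ for $\Gamma$ of type $B$ or $C$, $D$, ${}^2D$ respectively. This symbol has rank $d$, $d$, $d+1$ and defect $1$, $2$, $4$ respectively.

The moves from $Y$ to $X$ give symbols of defect $1$, $0$, $2$, which lie in the principal series. The moves from $X$ to $Y$ give symbols of defect $3$, $4$, $6$, which lie in the series of $\theta$. These latter moves are those of the entries $x\in\{1,\dots,k\}$, for which $m=x+d$. Hence
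\[
\Xi_2(1)=\sum_{x=1}^k(-1)^xc_x,
\]
where $c_x$ is the degree attached to $(X\setminus\{x\},Y\cup\{x+d\})$.

Up to a positive factor depending only on $\Gamma$ and on the number of entries, the degree attached to a non-degenerate symbol $(X',Y')$ is \cite[13.8]{Ca}
\[
\frac{\prod_{i<j\in X'}(q^j-q^i)\ \prod_{i<j\in Y'}(q^j-q^i)\ \prod_{i\in X',\,j\in Y'}(q^i+q^j)}{\prod_{z\in X'\sqcup Y'}\prod_{i=1}^z(q^{2i}-1)} .
\]
After cancellation we get, with $c>0$ independent of $x$,
\[
c_x=c\,\frac{q^x-1}{q^{2x}(q^{x+d}+1)\Delta_x}\prod_{j=k+1}^d\frac{q^j-q^x}{q^{x+d}+q^j},
\qquad
\Delta_x=\prod_{\substack{1\leq j\leq d\\ j\neq x}}|q^{2x}-q^{2j}| .
\]
The product over $j>k$ is non-increasing in $x$, and
\[
\frac{\Delta_{x+1}}{\Delta_x}=q^{2(d-x)-2}\,\frac{q^{2x}-1}{q^{2(d-x)}-1}.
\]
So for $1\leq x<k$ we have
\[
\frac{c_x}{c_{x+1}}\geq\frac{(q^x-1)(q^{2x}-1)}{q^{x+1}-1}\cdot\frac{q^{x+d+1}+1}{q^{x+d}+1}\cdot\frac{q^{2(d-x)}}{q^{2(d-x)}-1}>1 .
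\]
Therefore $\Xi_2(1)=-c_1+c_2-\cdots<0$.

\subsubsection{Type ${}^2A$}

Here $\Gamma$ has the type of $\UU_N$ with $N=d+m$, where $m=d$ or $d+1$. Unipotent characters $\chi_\mu$ are labelled by partitions of $N$, and the $2$-core of $\mu$ determines the series. Put $\nu(\mu)=\sum_i\binom{\mu_i}2$. Up to a sign depending only on $N$, the $(-1)^{\nu(\mu)}\chi_\mu$ are the almost characters. So $R_C^\Gamma$ acts on them by the Murnaghan--Nakayama rule: one adds a $d$-hook, with the sign given by its leg length.

Let $\chi$ be the Steinberg character, labelled by $(1^m)$. Adding a $d$-hook gives $(1^N)$, with even leg length $d-1$, or one of the partitions
\[
\mu_x=(a+1,2^b,1^{x-1}),\qquad a=x+d-m,\quad b=m-x,\quad m-d<x\leq m,
\]
with leg length $b$. The Steinberg character has coefficient $1$ in $\Xi$, and $\nu(\mu_x)=\binom{a+1}2+b$. So $\chi_{\mu_x}$ has coefficient $(-1)^{a(a+1)/2}$.

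The $\beta$-set of $\mu_x$ is obtained from $\{1,\dots,m\}$ by replacing $x$ with $x+d$. Counting even and odd entries shows that $\mu_x$ is in the principal series for $x$ odd. For $x$ even, its $2$-core is $(3,2,1)$ if $m=d$ and $(2,1)$ if $m=d+1$, so it is in the series of $\theta$. Its coefficient is then $(-1)^{x/2}$. With $c_x=\chi_{\mu_x}(1)$, we obtain
\[
\Xi_2(1)=-c_2+c_4-\cdots.
\]

Put $[i]=q^i-(-1)^i$ and $[i]!=[1]\cdots[i]$. The hook formula gives
\[
c_x=c\,\frac{q^{b(b+1)/2}\,[x]}{[x+d]\,[a-1]!\,[b]!}
\]
with $c>0$ independent of $x$. For $x$ even with $x+2\leq m$, it follows that
\[
\frac{c_x}{c_{x+2}}=\frac{q^{2b-1}}{[b][b-1]}\cdot[a][a+1]\cdot\frac{[x]}{[x+2]}\cdot\frac{[x+d+2]}{[x+d]}
>\frac q{q+1}\cdot(q+1)(q^2-1)\cdot\frac1{q^2+1}>1 .
\]
Again $\Xi_2(1)<0$. This completes the proof of Proposition \ref{unip}.
\end{proof}

\subsection{The group $\Sp_6$}

Suppose that $q$ and $\ell$ are odd and that $\ell\mid q+1$. Let $\xi_+,\xi_-$ be the two cuspidal characters of $\SL_2(\FF_q)$ of degree $(q-1)/2$. Their reductions are distinct, since they differ on unipotent elements. They are irreducible, since $(q-1)/2$ is the smallest possible dimension of a cuspidal module. They are supercuspidal, since their block contains only cuspidal characters. Let $\lambda$ be the quadratic character of $\FF_q^\times$.

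\begin{prop}\label{sp6}
Let $\Gamma=\Sp_6(\FF_q)$ and $L=\GL_1(\FF_q)^2\times\SL_2(\FF_q)$. The modules $R_L^\Gamma(\lambda\otimes\lambda\otimes\xi_+)^\circ$ and $R_L^\Gamma(\lambda\otimes\lambda\otimes\xi_-)^\circ$ have a common composition factor.
\end{prop}

\begin{proof}
Put $\Gamma_n=\Sp_{2n}(\FF_q)$. Let $T\subseteq\Gamma_1$ be a torus of order $q+1$, with quadratic character $\lambda'$. Define two operators from class functions on $\Gamma_n$ to class functions on $\Gamma_{n+1}$:
\[
f(\chi)=-R_{T\times\Gamma_n}^{\Gamma_{n+1}}(\lambda'\otimes\chi),
\qquad
h(\chi)=R_{\GL_1\times\Gamma_n}^{\Gamma_{n+1}}(\lambda\otimes\chi).
\]
Let $f^*$ be the adjoint of $f$. Both $f$ and $h$ commute with the diagonal outer automorphism $\delta$, which exchanges $\xi_+$ and $\xi_-$. We have $f(1)=\xi_++\xi_-$, so $f^*\xi_\pm=1$.

The Mackey formula holds since $q>2$ \cite{BM}. Its terms correspond to the two rank one tori acting on the same symplectic plane or on orthogonal planes. The first case gives two terms for $(T,T)$ and none for $(T,\GL_1)$. Thus
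\begin{equation}\label{heis}
f^*f=ff^*+2,\qquad f^*h=hf^* .
\end{equation}

We use Lusztig's Jordan decomposition \cite{Lu} for the involutions of $\SO_{2n+1}$ with connected centralizer $\SO_2^-$, $\SO_4^+$ or $\SO_6^-$. A unipotent character $\psi$ of the centralizer which is stable under the full orthogonal group gives two characters of $\Gamma_n$ exchanged by $\delta$. Their degree is $\psi(1)$ times a constant. A conjugate pair of unipotent characters gives one character.

Let $J(\psi)$ be the sum of the characters attached to $\psi$. The linear map $J$ sends each signed Deligne--Lusztig character to the corresponding one of $\Gamma_n$. These centralizers are of type A, so their unipotent characters are uniform. Hence $J$ commutes with signed Lusztig induction.

The group $\SO_4^+$ has type $A_1\times A_1$. Write $J(\mathrm{St})=\psi^++\psi^-$ and $J(1)=\phi^++\phi^-$, and let $\zeta$ be the character attached to the remaining pair. Then
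\[
f\xi_++\delta f\xi_+=\psi^++\psi^--2\zeta+\phi^++\phi^- .
\]
By \eqref{heis}, we have $\langle f\xi_+,f\xi_+\rangle=3$. So $f\xi_+$ involves exactly one of $\psi^+$ and $\psi^-$, with coefficient $1$. Since $f^*\psi^+$ is a combination of $\xi_+$ and $\xi_-$, it is equal to one of them. Put $\Xi=f\psi^+$. By \eqref{heis} again, $\langle\Xi,\Xi\rangle=3$.

The group $\SO_6^-$ has the type of $\UU_4$. Its unipotent characters $\chi_\mu$ all lie in the principal series. Those labelled by $1^4$, $21^2$, $2^2$ occur in $\Ind_B1$ with multiplicities $1$, $1$, $2$, and their degrees are
\[
q^6,\qquad q^3(q^2-q+1),\qquad q^2(q^2+1).
\]
The characters $h^2\xi_+$ and $h^2\xi_-$ are disjoint, are exchanged by $\delta$, and have sum $J(\Ind_B1)$. So we can write $J(\chi_\mu)=\chi_\mu^++\chi_\mu^-$, where $\chi_\mu^\pm$ occurs in $h^2\xi_\pm$ with the above multiplicity.

The subgroup $\SO_2^-\times\SO_4^+$ corresponds to $\UU_2\times\UU_2$. Signed Lusztig induction sends its Steinberg character to $\chi_{1^4}-\chi_{21^2}+\chi_{2^2}$. So $\Xi+\delta\Xi$ is the image of this under $J$. As $\langle\Xi,\Xi\rangle=3$, there are signs $\alpha,\beta,\gamma$ such that
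\[
\Xi=\chi_{1^4}^\alpha-\chi_{21^2}^\beta+\chi_{2^2}^\gamma .
\]
For both signs, \eqref{heis} gives
\[
\langle\Xi,h^2\xi_\pm\rangle=\langle\psi^+,h^2f^*\xi_\pm\rangle=\langle\psi^+,h^2(1)\rangle=1 .
\]
The three terms of $\Xi$ contribute $1$, $-1$ and $2$ to their respective series. This forces $\beta=\gamma\neq\alpha$.

Put $\Xi_1=\chi^\alpha_{1^4}$ and $\Xi_2=-\chi_{21^2}^\beta+\chi_{2^2}^\beta$. They lie in different series, and $\Xi_2(1)<0$ because $q^3(q^2-q+1)>q^2(q^2+1)$. Finally, Lemma \ref{pos} applies with $C=T\times\Gamma_2$ and $s$ of order $\ell$ in the dual of $T$. Indeed, the centralizer of $st$ in $\SO_7$ is $\SO_2^-\times\mathrm S(\mathrm O_4^+\times\mathrm O_1)$, which lies in $C^*$.
\end{proof}

\section{Non-uniqueness of the supercuspidal support}\label{S5}

We return to the $p$-adic group $G$.

\subsection{Lifting from a parahoric subgroup}

Let $K$ be a parahoric subgroup of $G$ with reductive quotient $\Gamma$. Let $Q$ be a parabolic subgroup of $\Gamma$ with Levi factor $L$, and let $K_Q\subseteq K$ be its preimage. There is a corresponding Levi subgroup $M$ of $G$, of the same semisimple rank as $L$. The group $K_M=K_Q\cap M$ is a maximal parahoric subgroup of $M$ with reductive quotient $L$.

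For a representation $\sigma$ of $L$ and a suitable parabolic subgroup $P$ with Levi factor $M$, we have
\begin{equation}\label{parah}
\ind_K^GR_L^\Gamma\sigma\simeq\ind_{K_Q}^G\sigma\simeq i_P\bigl(\ind_{K_M}^M\sigma\bigr).
\end{equation}
See \cite[\S6]{Da1} and \cite{Da2}. The next lemma is essentially due to Dat \cite{Da2}. We include a proof valid for any $G$ and $K$.

\begin{lemm}\label{lift}
Let $\sigma$ be a supercuspidal representation of $L$, let $S\leq R_L^\Gamma\sigma$, and let $\pi$ be an irreducible quotient of $\ind_K^GS$. Then $\pi$ has a supercuspidal support $(M,\rho)$ with $\rho\leq\ind_{K_M}^M\sigma$.
\end{lemm}

\begin{proof}
Put $W=\ind_{K_M}^M\sigma$ and $V=i_PW$. By \eqref{parah}, $V$ is finitely generated and $\pi\leq V$. By \cite[Theorem 1.2]{DHKM1}, the image $\mathfrak Z$ of the Bernstein centre in $\operatorname{End}_G(V)$ is a finitely generated $R$-algebra, over which $V$ is admissible.

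Let $\mathfrak m\subseteq\mathfrak Z$ be the annihilator of $\pi$. Apply the Artin--Rees lemma to the invariants of a small compact open subgroup. It gives $\pi\leq V/\mathfrak m^jV$ for some $j$, and this representation has finite length.

A cocompact lattice $\Lambda$ in the centre of $M$ acts on $W$, hence on $V$ by $G$-endomorphisms. Some ideal $I$ of finite codimension in $R[\Lambda]$ kills $V/\mathfrak m^jV$. So $\pi\leq i_P(W/IW)$. As $W$ is cuspidal and finitely generated, $W/IW$ has finite length. Hence $\pi\leq i_P\rho$ for some $\rho\leq W$.

By Mackey's formula and the cuspidality of $\sigma$, the representation $\rho$ is cuspidal of level zero and contains $\sigma$. Such a representation is supercuspidal when $\sigma$ is, by \cite[Theorem 1.3]{HV1}.
\end{proof}

\begin{theo}\label{fail}
Suppose that the reductive quotient $\Gamma$ of some parahoric subgroup of $G$ satisfies, together with $\ell$, the hypotheses of Proposition \ref{unip}. Then uniqueness fails for $(G,\ell)$.
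\end{theo}

\begin{proof}
Let $S$ be a common composition factor of $\Ind_B^\Gamma1$ and $R_L^\Gamma\theta^\circ$, and let $\pi$ be an irreducible quotient of $\ind_K^GS$. By Lemma \ref{lift}, $\pi$ has one supercuspidal support on a minimal Levi subgroup, and another on a Levi subgroup of positive semisimple rank.
\end{proof}

\subsection{Proof of Theorems \ref{B} and \ref{D}}\label{proofBD}

\begin{proof}[Proof of Theorem \ref{B}]
Consider a simple factor of rank $r\geq10$ which is not of inner type A. By the classification \cite{Ti}, its relative Weyl group is of type $B_r$ or $D_r$. The reductive quotient at a special vertex has the same relative Weyl group. Its adjoint group is therefore the Weil restriction of a simple group over a finite field $\FF_{q'}$, of type
\[
B_r,\quad C_r,\quad D_r,\quad{}^2D_{r+1},\quad{}^2A_{2r-1}\quad\text{or}\quad{}^2A_{2r}.
\]
Pass to a smaller parahoric subgroup, and take Iwahori subgroups in the other factors. We obtain a parahoric subgroup of $G$ whose reductive quotient has type
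\[
B_{10},\quad C_{10},\quad D_{10},\quad{}^2D_{11},\quad{}^2A_9\quad\text{or}\quad{}^2A_{10}
\]
over $\FF_{q'}$. These are the types of Proposition \ref{unip} for $d=5$. By Zsigmondy's theorem, $q'$ has order $10$ modulo some prime $\ell$. Theorem \ref{fail} now gives the first assertion. The second follows from it and Theorem \ref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
If $e$ is odd, apply Theorem \ref{C}. If $e=2d\geq4$, apply Theorem \ref{fail} to a parahoric subgroup with reductive quotient $\GL_1(\FF_q)^{n-2d}\times\Sp_{4d}(\FF_q)$.

If $e=2$, take a parahoric subgroup with reductive quotient $\GL_1(\FF_q)^{n-3}\times\Sp_6(\FF_q)$. Proposition \ref{sp6} and Lemma \ref{lift} give an irreducible representation with two supercuspidal supports $(M,\rho_+)$ and $(M,\rho_-)$, where
\[
M=(F^\times)^{n-1}\times\SL_2(F).
\]
The $\SL_2(F)$-component of $\rho_\pm$ is the irreducible representation compactly induced from $\xi_\pm^\circ$. These two components are not isomorphic, since their invariants under the first congruence subgroup are $\xi_+^\circ$ and $\xi_-^\circ$. The normalizer of $M$ acts on the factor $\SL_2(F)$ by inner automorphisms. So the two supports are not conjugate.
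\end{proof}

\begin{rema}
Theorem \ref{fail} also applies to many groups of rank less than $10$. Taking $d=2$ or $d=4$, it shows that uniqueness fails for some $\ell$ for the split groups of types $B_n$ and $C_n$ with $n\geq4$, and $D_n$ with $n\geq8$. The same is true of the split groups $F_4$ and $E_8$, which have parahoric subgroups of types $B_4$ and $D_8$.
\end{rema}

\end{document}
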